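# A short proof of the large deviation principle for the Brownian continuum random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gall recently proved large deviation principles for the Brownian continuum random tree, with and without its mass measure. The main work is to find the least Dirichlet energy of a function that codes a given measured tree. We do this with two applications of the Cauchy–Schwarz inequality. One uses a test function on the tree, and the other estimates the energy of a piecewise linear function. The argument treats all trees and all measures at once.

## 1. Introduction

### Notation

A *tree* is a compact real tree $(T,d)$ with a root $\rho$. The segment $[x,y]$ consists of the points $z$ with $d(x,z)+d(z,y)=d(x,y)$.

The *length measure* $\lambda$ is the Borel measure that equals Lebesgue measure on every segment and gives no mass to the set of leaves [Ev, §4.3.5]. If $(z_k)$ is a dense sequence, every non-leaf lies in some $[\rho,z_k]$. So $\lambda$ is carried by countably many segments starting at $\rho$, and is $\sigma$-finite. The *length* of $T$ is $L(T)=\lambda(T)\in[0,\infty]$.

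Let $\mathbb T$ be the space of trees, and let $\mathbb T_{\rm w}$ be the space of pairs $(T,\mu)$ with $\mu$ a Borel probability measure on $T$. Both are taken up to isometries preserving the root and, in the second case, the measure. We do not assume that $\mu$ has full support.

We give $\mathbb T_{\rm w}$ the Gromov–Hausdorff–Prohorov distance $d_{\rm GHP}$ (see [Mi, §6]). This is the infimum, over isometric embeddings of two trees in a common metric space, of the largest of three numbers: the distance between the roots, the Hausdorff distance between the trees, and the Prohorov distance between the measures. Omitting the last gives the Gromov–Hausdorff distance on $\mathbb T$.

An *excursion* is a continuous function $\omega:[0,\sigma]\to[0,\infty)$, with $\sigma\ge0$, that vanishes at both ends. Put
$$d_\omega(s,t)=\omega(s)+\omega(t)-2\min_{[s\wedge t,\,s\vee t]}\omega .$$
The quotient of $[0,\sigma]$ by this pseudometric is a tree $T_\omega$ [DL, Theorem 2.1]. Let $p=p_\omega$ be the projection. The root is $p(0)$, so $d(\rho,p(s))=\omega(s)$. Let $\mu_\omega$ be the image of Lebesgue measure under $p$. We say that $\omega$ *codes* the pair $\Theta(\omega)=(T_\omega,\mu_\omega)$.

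Let $\mathcal C$ be the space of excursions with $\sigma=1$, under the uniform distance. Let $\mathbf e$ be a normalized Brownian excursion. The Brownian continuum random tree with its mass measure is $\Theta(\mathbf e)$.

### The theorem

For $(T,\mu)\in\mathbb T_{\rm w}$, write the Lebesgue decomposition of $\mu$ as $\mu=q\lambda+\mu_{\rm s}$, with $q:T\to[0,\infty)$ Borel and $\mu_{\rm s}\perp\lambda$. With the convention $1/0=\infty$, define
$$J(T,\mu)=2\int_T\frac{d\lambda}{q}.$$

**Theorem** (Le Gall [LG, Theorems 1 and 2]). *As $\varepsilon\to0$:*

**(a)** *the laws of $(T_{\varepsilon\mathbf e},\mu_{\varepsilon\mathbf e})$ satisfy a large deviation principle (LDP) in $\mathbb T_{\rm w}$, with speed $\varepsilon^{-2}$ and good rate function $J$;*

**(b)** *the laws of $T_{\varepsilon\mathbf e}$ satisfy an LDP in $\mathbb T$, with speed $\varepsilon^{-2}$ and good rate function $2L(T)^2$.*

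Our formula for $J$ includes the two cases that [LG] lists separately. For the one-point tree, $\lambda=0$ and so $J=0$. Next, if $J(T,\mu)<\infty$, then $q>0$ $\lambda$-a.e., and Cauchy–Schwarz gives
$$2L(T)^2\le 2\int q\,d\lambda\int\frac{d\lambda}{q}\le J(T,\mu).\tag{1}$$
Thus $J=\infty$ on trees of infinite length.

### Previous work and what is new

To my knowledge, [LG] contains the only earlier proof. It deduces an LDP for $\varepsilon\mathbf e$ from Vervaat's transformation, whose discontinuity requires extra arguments, and then applies the contraction principle. The two rate functions are computed separately. For (a), the computation rests on two lemmas about derivatives and absolute continuity of inverse functions. It then proves matching bounds in four successive cases: a segment, a finite tree with no mass at its vertices, an arbitrary finite tree, and a tree of finite length.

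What is new here is the computation of the rate function, which needs neither those lemmas nor those cases.

- **Lower bound (§3).** We apply Cauchy–Schwarz to a regularization of $1/q$ on the whole tree. There is no approximation of the tree and no decomposition into edges.
- **Upper bound (§4).** We approximate the tree by sticks of equal length, each carrying a uniform mass. Each stick is coded by a tent function, whose energy is bounded by Cauchy–Schwarz. Atoms, singular mass, and mass at leaves or branch points need no separate treatment.

We keep two ideas from [LG]: the contraction principle, and the use of lower semicontinuity to pass to the limit from finite subtrees. Three other ingredients are also known.

- The LDP for $\varepsilon\mathbf e$ goes back to Serlet [Se]. For the route through the three-dimensional bridge, compare Fill and Janson [FJ].
- The relation between the length measure and the variation of a coding function is due to Duquesne [Du, §4] and Picard [Pi, §2.2]. We prove the part we need, inequality (3), directly.
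- Building a tree from sticks is familiar from Aldous [Al].

Apart from basic real analysis and the elementary geometry of real trees, the proof uses only the three classical results stated in §2.

## 2. Reduction to a variational problem

For a path $w$ from a compact interval to $\mathbb R^k$, let $E(w)=\frac12\int|\dot w|^2$ if $w$ is absolutely continuous, and $E(w)=\infty$ otherwise. Let $B$ be a standard Brownian motion in $\mathbb R^3$ on $[0,1]$. All LDPs below have speed $\varepsilon^{-2}$.

- **Schilder's theorem** [DZ, Theorem 5.2.3]. On continuous paths started at $0$, with the uniform distance, $\varepsilon B$ satisfies an LDP with good rate function $E$.
- **Contraction principle** [DZ, Theorem 4.2.1]. Suppose that $X_\varepsilon$ satisfies an LDP with good rate function $I$, and that $G$ is a continuous map between Hausdorff spaces. Then $G(X_\varepsilon)$ satisfies an LDP with good rate function $y\mapsto\inf\{I(x):G(x)=y\}$, where $\inf\varnothing=\infty$.
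- **Williams' identity** [RY, Ch. XII, §4]. The excursion $\mathbf e$ is a three-dimensional Bessel bridge. That is, it has the law of $\Phi(B)$, where $\Phi(w)(t)=|w(t)-t\,w(1)|$.

The map $\Phi$ is continuous. So is $\Theta:\mathcal C\to\mathbb T_{\rm w}$, by the following standard argument. If $\|\omega-\omega'\|_\infty=r>0$, then $|d_\omega-d_{\omega'}|\le4r$. Hence the formula
$$D(x,x')=\inf_t\big\{d(x,p_\omega(t))+2r+d'(p_{\omega'}(t),x')\big\},\qquad x\in T_\omega,\ x'\in T_{\omega'},$$
extends the tree metrics $d,d'$ to a metric on $T_\omega\sqcup T_{\omega'}$. In this metric, $p_\omega(t)$ and $p_{\omega'}(t)$ are at distance $2r$ for every $t$. Therefore $d_{\rm GHP}(\Theta(\omega),\Theta(\omega'))\le 2r$.

The Euclidean norm is 1-Lipschitz, so for $w$ of finite energy started at $0$,
$$E(\Phi(w))\le\tfrac12\int_0^1|\dot w(t)-w(1)|^2\,dt=E(w)-\tfrac12|w(1)|^2\le E(w).$$
Also, every $\omega\in\mathcal C$ is the image under $\Phi$ of the path $(\omega,0,0)$, which has the same energy. Applying the contraction principle to $\Theta\circ\Phi$, we find that $\Theta(\varepsilon\mathbf e)$ satisfies an LDP with good rate function
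$$K(T,\mu)=\inf\{E(\omega):\ \omega\in\mathcal C\text{ codes }(T,\mu)\}.\tag{2}$$
In particular, $K$ is lower semicontinuous. To prove (a), it remains to show that $K=J$.

## 3. Proof that $K\ge J$

Let $\omega\in\mathcal C$ code $(T,\mu)$, with $E(\omega)<\infty$. Let $\kappa$ be the image under $p$ of the finite measure $|\dot\omega(s)|\,ds$. We first show that
$$\kappa\ge2\lambda .\tag{3}$$
This expresses the fact that $p$ travels along each segment twice.

Fix $x=p(t)$, and let $m(s)$ be the minimum of $\omega$ between $s$ and $t$. The function $m$ rises monotonically from $0$ to $\omega(t)$ on $[0,t]$, and falls monotonically back to $0$ on $[t,1]$. It is absolutely continuous, because $|m(s')-m(s)|\le\int_s^{s'}|\dot\omega|$ for $s<s'$. Since
$$d(\rho,p(s))+d(p(s),x)-d(\rho,x)=2\big(\omega(s)-m(s)\big),$$
the set $F=p^{-1}([\rho,x])$ equals $\{\omega=m\}$.

Off $F$, the function $m$ is locally constant. On $F$, the nonnegative function $\omega-m$ attains its minimum, so $\dot m=\dot\omega$ a.e. there. Hence
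$$\kappa([\rho,x])=\int_F|\dot\omega|=\int_0^1|\dot m|=2\omega(t)=2\lambda([\rho,x]).$$
A finite measure on a segment is determined by its distribution function. So $\kappa$ and $2\lambda$ have the same restriction to every segment starting at $\rho$. Countably many such segments carry $\lambda$, and (3) follows. In particular, $\lambda$ is finite.

Now choose a $\lambda$-null Borel set $N$ that carries $\mu_{\rm s}$. For $\eta>0$, put $f=\mathbf 1_{T\setminus N}/(q+\eta)$. Then
$$\int f^2\,d\mu=\int f^2q\,d\lambda\le\int f\,d\lambda<\infty .$$
By (3) and Cauchy–Schwarz,
$$\Big(2\int f\,d\lambda\Big)^2\le\Big(\int_0^1 f(p(s))\,|\dot\omega(s)|\,ds\Big)^2\le 2E(\omega)\int f^2\,d\mu\le2E(\omega)\int f\,d\lambda .$$
Thus $E(\omega)\ge2\int(q+\eta)^{-1}d\lambda$. Letting $\eta\downarrow0$ gives $E(\omega)\ge J(T,\mu)$, by monotone convergence. ∎

## 4. Proof that $K\le J$

A tent function of height $\delta$ and duration $a$ has slopes $\pm2\delta/a$, so its energy is $2\delta^2/a$. Inserting a tent into an excursion attaches a stick to the tree it codes.

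**Lemma.** *Let the excursion $\omega:[0,\sigma]\to[0,\infty)$ code $(T,\nu)$. Form $(T',\nu')$ by attaching a new segment of length $\delta>0$, by one end, at a point $y\in T$, and spreading an additional mass $a>0$ uniformly on it. Then $(T',\nu')$ is coded by an excursion of duration $\sigma+a$ and energy $E(\omega)+2\delta^2/a$.*

*Proof.* Choose $u$ with $p(u)=y$. Let $c:[0,\sigma+a]\to[0,\sigma]$ collapse $[u,u+a]$ to $u$; explicitly, $c(s)=\min(s,u)+(s-u-a)^+$. Let $\tau$ be the symmetric tent of height $\delta$ on $[u,u+a]$, extended by zero. Then $\omega'=\omega\circ c+\tau$ is an excursion with the stated duration and energy.

On any interval $[s,t]$, the functions $\omega\circ c$ and $\tau$ have a common minimizer. Indeed, if $[s,t]\subset[u,u+a]$, then $\omega\circ c$ is constant there. Otherwise $\omega\circ c$ has a minimizer outside $(u,u+a)$, where $\tau=0$. Since also $\min_{[s,t]}\tau=\min(\tau(s),\tau(t))$, we obtain
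$$d_{\omega'}(s,t)=d_\omega(c(s),c(t))+|\tau(s)-\tau(t)|.$$
Realize $T'$ as $(T\times\{0\})\cup(\{y\}\times[0,\delta])$ with the sum metric. By the last display, the map $(p\circ c,\tau)$ induces an isometry from $T_{\omega'}$ onto $T'$. This map sends $0$ to the root and Lebesgue measure to $\nu'$. ∎

Let $(T,\mu)\in\mathbb T_{\rm w}$. We may assume that $J(T,\mu)<\infty$, so that $q>0$ $\lambda$-a.e. The one-point tree is coded by the zero function, so we may also assume that $T\ne\{\rho\}$. Fix $0<\delta<\max_x d(\rho,x)$.

**The sticks.** Start from $T_0=\{\rho\}$. As long as some point $x_i\in T$ is at distance exactly $\delta$ from $T_{i-1}$, let $y_i$ be its nearest point in $T_{i-1}$, and put
$$S_i=[y_i,x_i]\setminus\{y_i\},\qquad T_i=T_{i-1}\cup S_i .$$
The sticks $S_i$ are disjoint and have length $\delta$. The points $x_i$ are at mutual distances at least $\delta$, so by compactness the procedure stops at some $T_n$, with $n\ge1$.

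Since $T$ is connected, every point of $T$ is then within $\delta$ of $T_n$, and hence within $2\delta$ of some $x_i$. Assign each point outside $\bigcup_i S_i$ to the first such $x_i$. Let $A_i$ consist of $S_i$ and the points assigned to $x_i$. The sets $A_1,\dots,A_n$ form a Borel partition of $T$, and each has diameter at most $4\delta$.

**The masses.** Put $a_i=\mu(A_i)$. By Cauchy–Schwarz,
$$\delta^2\le\int_{S_i}q\,d\lambda\int_{S_i}\frac{d\lambda}{q}\le a_i\int_{S_i}\frac{d\lambda}{q}.\tag{4}$$
In particular $a_i>0$. Let $\nu$ be the probability measure on $T_n$ that spreads mass $a_i$ uniformly on $S_i$ for each $i$.

Apply the Lemma $n$ times, starting from the excursion of duration $0$, which codes $T_0$ with the zero measure. This produces an element of $\mathcal C$ that codes $(T_n,\nu)$ and has energy $\sum_i 2\delta^2/a_i$. By (4),
$$K(T_n,\nu)\le\sum_{i=1}^n\frac{2\delta^2}{a_i}\le2\sum_{i=1}^n\int_{S_i}\frac{d\lambda}{q}\le J(T,\mu).$$

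**The limit.** The measures $\mu$ and $\nu$ give the same mass to each $A_i$, so their Prohorov distance is at most $4\delta$. The trees $T_n$ and $T$ have the same root and are at Hausdorff distance at most $\delta$. Hence $d_{\rm GHP}((T_n,\nu),(T,\mu))\le4\delta$. Letting $\delta\downarrow0$ and using the lower semicontinuity of $K$, we get $K(T,\mu)\le J(T,\mu)$. ∎

This completes the proof of (a).

## 5. Proof of (b)

The map $(T,\mu)\mapsto T$ is continuous. By (a) and the contraction principle, $T_{\varepsilon\mathbf e}$ satisfies an LDP with good rate function $\inf_\mu J(T,\mu)$.

By (1), this infimum is at least $2L(T)^2$, which settles the case $L(T)=\infty$. If $0<L(T)<\infty$, the measure $\mu=\lambda/L(T)$ gives equality. If $L(T)=0$, the tree is a point and both sides vanish. ∎
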